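\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\td}{td}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\begin{document}

\begin{frontmatter}

\title{Half-Turn Nets and the Exact Number of Parameters of Flexible Nets of Equimodular Elliptic Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A net of planar quadrilaterals has \emph{equimodular elliptic type} if all its $3\times3$ subnets, which are Kokotsakis polyhedra, belong to this type in Izmestiev's classification. The first explicit examples were the quasi-symmetric $3\times 3$ nets. They were recently extended to flexible $m\times n$ nets whose flat angles depend on at most four parameters. We determine the exact number of parameters for every size $3\le m\le n$. The flat angles of the flexible nets whose subnets belong \emph{exclusively} to the equimodular elliptic type depend on $n+3$ parameters if $m\ge4$ and $n\ge5$, and on $n+4$ parameters otherwise. Without exclusivity, the number is $\max\{7,2n\}$. The numbers do not change if self-intersections are forbidden. The value $n+3$ is attained by an elementary class, the \emph{half-turn nets}, which flex in $\R^3$ with a flexion in closed form.
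\end{abstract}

\begin{keyword}
Bricard octahedron \sep equimodular elliptic type \sep flexible net \sep Kokotsakis polyhedron \sep number of parameters
\end{keyword}

\end{frontmatter}

\section{Introduction and Prior Work}\label{sec:intro}

Folding roofs, deployable shelters, and rigid origami are made of flat panels joined by hinges. A grid of quadrilateral panels is almost always rigid, so a designer has to work within special flexible families. The usefulness of a family depends on how many angles remain free when the grid is large.

The theory starts with Bricard's flexible octahedra~\cite{Bricard} and with the work of Sauer and Graf~\cite{SG} and Kokotsakis~\cite{Kok}. Izmestiev~\cite{Izm} sorted the flexible $3\times3$ nets, that is, Kokotsakis polyhedra with a quadrangular base, into eight classes. Nets of arbitrary size are known in some of them. Examples are the T-nets and V-nets~\cite{SG}, the P-nets~\cite{Naw}, and the patterns of He and Guest~\cite{HG} and of He, Hayakawa, and Ohsaki~\cite{HHO}.

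For the equimodular elliptic type, the first explicit examples are due to Nurmatov, Skopenkov, Rist, Klein, and Michels~\cite{QS}. Their main theorem gives a three-parameter family of flexible $3\times3$ nets of this type, the quasi-symmetric nets. They also found examples lying in no other class, and proposed extending the theory to $m\times n$ nets. Nurmatov, Rist, Klein, and Michels~\cite{GQS} then put the defining conditions into algebraic form and gave a real closed-form flexion for the flat angles of every $3\times3$ net of the type. They also assembled flexible $m\times n$ nets. The flat angles of those nets are determined by the four angles at one vertex and by discrete choices, so they have at most four parameters, whatever the size.

We show that the number of parameters grows linearly with the size, even if no subnet may belong to another class, and we compute it exactly. Our contributions are:
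\begin{itemize}
\item an explicit family of flexible $m\times n$ nets of exclusively equimodular elliptic type with $n+3$ parameters (Theorem~\ref{th:ht});
\item the exact number of parameters for all $m,n\ge3$, with and without exclusivity, attained by nets free of self-intersections (Theorem~\ref{th:dim});
\item a characterization of the type for flexible $m\times n$ nets in terms of dihedral angles alone (Proposition~\ref{prop}).
\end{itemize}

Several ingredients are borrowed. Half-turn nets are chains of line-symmetric Bricard octahedra, and the idea of extending such octahedra to larger flexible polyhedra appears in Nelson~\cite{Nelson}. What we add is the type of these nets, their exclusivity, and their extremality. The elliptic parameterization of a vertex is taken from~\cite{Izm}. Gaifullin~\cite{Gai} describes flexible cross-polytopes by amplitudes and phases, with a formula similar to~\eqref{eq:g}. Parallel nets go back to~\cite{SG}, and the repetition of parallel rows is used in~\cite{HG}. The main new step is the rigidity statement of Lemma~\ref{lem:key}.

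Section~\ref{sec:notation} states the results and Section~\ref{sec:proofs} proves them. Section~\ref{sec:ex} gives a construction algorithm and an example. Sections~\ref{sec:disc} and~\ref{sec:concl} discuss what remains open and conclude.

\section{Notation and Main Results}\label{sec:notation}

Informally, a flexible net has equimodular elliptic type when its dihedral angles repeat, up to sign, with period two along every line of the net. Each line then carries two numbers, and each face imposes one equation, namely that its angles sum to $2\pi$. A large net has far more faces than lines, so one expects very few solutions. Half-turn nets nevertheless keep one free parameter in each row, and for large exclusive nets this is the best possible.

An $m\times n$ \emph{net} consists of points $V_{ij}\in\R^3$, where $0\le i\le m$ and $0\le j\le n$, such that each \emph{face} $V_{ij}V_{i+1,j}V_{i+1,j+1}V_{i,j+1}$ is a convex planar quadrilateral. As in~\cite{QS}, it is \emph{flexible} if it starts a continuous family of pairwise non-congruent nets with congruent corresponding faces. The family is a \emph{flexion}, and its members are \emph{positions}.

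The polylines $j=\mathrm{const}$ are \emph{rows}, the polylines $i=\mathrm{const}$ are \emph{columns}, and both are \emph{lines}. The faces between two consecutive rows or columns form a \emph{strip}. A vertex, edge, or line is \emph{inner} if it is not contained in the boundary. A face is \emph{inner} if all its vertices are. The \emph{flat angles} are the angles of the faces at the inner vertices. We orient the faces coherently, measure the dihedral angle $\theta_e\in\R/2\pi\Z$ at an inner edge $e$ on the side of the normals, and put $z_e:=\cot(\theta_e/2)$.

A \emph{cone} is a cyclic sequence of four unit vectors, its edges, in which consecutive vectors make angles $\alpha,\beta,\gamma,\delta\in(0,\pi)$. Each inner vertex defines a cone. Let $\xi$ be the dihedral angle between the faces $\alpha$ and $\delta$, and $\eta$ the one between $\gamma$ and $\delta$. The positions of the cone correspond to the real solutions of \emph{Bricard's equation}
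\begin{multline}\label{eq:bricard}
\cos\beta=\cos\alpha\cos\gamma\cos\delta
+\sin\delta\,(\sin\alpha\cos\gamma\cos\xi+\cos\alpha\sin\gamma\cos\eta)\\
+\sin\alpha\sin\gamma\,(\sin\xi\sin\eta-\cos\delta\cos\xi\cos\eta).
\end{multline}
The cone is \emph{elliptic} if $\alpha\pm\beta\pm\gamma\pm\delta\notin2\pi\Z$ for all choices of signs. Put $\sigma:=(\alpha+\beta+\gamma+\delta)/2$ and $\overline\alpha:=\sigma-\alpha$, and similarly for $\beta,\gamma,\delta$. Define
\begin{gather*}
r:=\frac{\sin\alpha\sin\delta}{\sin\overline\alpha\sin\overline\delta},\qquad
s:=\frac{\sin\gamma\sin\delta}{\sin\overline\gamma\sin\overline\delta},\qquad
f:=\frac{\sin\alpha\sin\gamma}{\sin\overline\alpha\sin\overline\gamma},\\
M:=\frac{\sin\alpha\sin\beta\sin\gamma\sin\delta}{\sin\overline\alpha\sin\overline\beta\sin\overline\gamma\sin\overline\delta},\qquad u:=1-M .
\end{gather*}
The number $M$ is the \emph{modulus}. We attach $r$ and $s$ to the edges carrying $\xi$ and $\eta$, and $f$ to the face $\delta$. By the same rule, the opposite edges get $M/r$ and $M/s$, and the adjacent faces get $M/f$. By \cite[Lemma~1]{QS}, whenever the denominators are nonzero,
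\begin{equation}\label{eq:uf}
\begin{gathered}
u=\frac{\sin\sigma\sin(\overline\alpha-\beta)\sin(\overline\gamma-\beta)\sin(\overline\delta-\beta)}{\sin\overline\alpha\sin\overline\beta\sin\overline\gamma\sin\overline\delta},\\
f-1=\frac{\sin\sigma\sin(\overline\delta-\beta)}{\sin\overline\alpha\sin\overline\gamma}.
\end{gathered}
\end{equation}
Hence a cone is elliptic if and only if $M$ is defined and $M\ne1$. By \cite[Lemma~4.1]{Izm} and \cite[Lemma~4]{QS}, an elliptic cone satisfies
\begin{equation}\label{eq:range}
M>0,\qquad r,s,f\in(0,\min\{1,M\})\cup(\max\{1,M\},\infty).
\end{equation}
By \cite[Lemma~6]{QS}, its flat angles are analytic functions of $M,r,s,f$, once the sign of $\sin\sigma$ is fixed. So these four numbers are local coordinates on the set of flat angles of elliptic cones.

All Jacobi functions below have parameter (squared modulus) $u$, which may be negative, and quarter periods $K$ and $\ii K'$. We write $\cd:=\cn/\dn$, so that $\sn(t+K)=\cd t$ and $u\sn^2t\,\sn^2(t+\ii K')=1$. Put
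\[
\Lambda:=4K\Z+2\ii K'\Z,\quad L:=2K\Z+\ii K'\Z,\quad L':=K\Z+\ii K'\Z,\quad E:=\CC/\Lambda .
\]
Izmestiev \cite[\S2.4]{Izm} proved that, for an elliptic cone, the complex solutions of~\eqref{eq:bricard} in the variables $\cot\frac\xi2$ and $\cot\frac\eta2$ are
\begin{equation}\label{eq:param}
\cot\frac\xi2=\sqrt{r-1}\,\sn t,\qquad \cot\frac\eta2=\sqrt{s-1}\,\sn(t+\tau),\qquad t\in E,
\end{equation}
where $\dn^2\tau=f$. The square roots, taken in $\R_{>0}\cup\ii\R_{>0}$, are the \emph{amplitudes} of the edges. The \emph{phase shift} $\tau\in E$ is determined up to sign, and $\tau\notin L'$ by~\eqref{eq:range}. For $M>1$, the papers \cite{Izm,QS} use the function $\cn$ with parameter $1-1/M$. This is equivalent, because that function takes the value $\cd t$ at $\sqrt M\,t$.

A $3\times3$ net with elliptic inner vertices has \emph{equimodular elliptic type} if
\begin{itemize}
\item[(E1)] the four inner vertices have the same modulus;
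\item[(E2)] each edge of the central face has the same amplitude at its two ends;
\item[(E3)] the phase shifts at the corners of the central face satisfy $\tau_1\pm\tau_2\pm\tau_3\pm\tau_4\in\Lambda$ for some choice of signs.
\end{itemize}
An $m\times n$ net with $m,n\ge3$ has this type if all its $3\times3$ subnets do. We call it \emph{exclusive} if, in addition, no $3\times 3$ subnet belongs to another class of~\cite{Izm}, even after switching boundary strips. (Switching a strip replaces the flat angles of its faces with their complements to $\pi$.)

As in the proof of \cite[Proposition~2]{QS}, only four other classes allow four elliptic vertices. We use the following facts about them. In the \emph{orthodiagonal} class, $\cos\alpha\cos\gamma=\cos\beta\cos\delta$ at each vertex. In the \emph{conjugate-modular} class, adjacent vertices have moduli with $1/M+1/M'=1$. In the \emph{trivial} class, a dihedral angle stays constant during a flexion. Up to switching, a \emph{linear compound} is defined by the condition that $z_e/z_{e'}$ or $z_ez_{e'}$ is constant on a one-dimensional component of the complex solution set of the four Bricard equations, for two opposite edges $e,e'$ of the central face.

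We say that the flat angles of a class of nets \emph{depend on $d$ parameters} if $d$ is the largest dimension of a smooth submanifold of $(0,\pi)^{4(m-1)(n-1)}$ that consists of flat angles of nets in the class. Edge lengths are not counted.

Now take a cone $v_1,\dots,v_4$, with indices modulo $4$, and put $\omega_k:=\angle(v_k,v_{k+1})$. An \emph{isogram} of the cone is a spatial quadrilateral with vertices $X_k=\ell_kv_k$, where $\ell_k>0$, whose opposite sides are equal:
\begin{equation}\label{eq:iso}
\ell_k^2+\ell_{k+1}^2-2\ell_k\ell_{k+1}\cos\omega_k
=\ell_{k+2}^2+\ell_{k+3}^2-2\ell_{k+2}\ell_{k+3}\cos\omega_{k+2}
\end{equation}
for $k=1,2$. Its \emph{shape} is the ratio $\ell_1:\ell_2:\ell_3:\ell_4$. Equations~\eqref{eq:iso} say that $X_1+X_3-X_2-X_4$ is orthogonal to both diagonals. So, unless the isogram is a parallelogram, the half-turn about the line through the midpoints of the diagonals maps each $X_k$ to $X_{k+2}$.

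\begin{definition}\label{def:ht}
Let $\Pi_0,\dots,\Pi_n$ be isograms of one elliptic cone, none of them a parallelogram. Let $\Pi_j$ have vertices $\ell_{j,k}v_k$ and half-turn $H_j$, and assume that $\ell_{j,k}<\ell_{j+1,k}$ for all $j,k$. The \emph{half-turn net} is
\begin{equation}\label{eq:ht}
V_{ij}:=H_1\circ\dots\circ H_j\,\bigl(\ell_{j,i+2j}\,v_{i+2j}\bigr),\qquad 0\le i\le m,\quad 0\le j\le n .
\end{equation}
\end{definition}

\begin{theorem}\label{th:ht}
Let $m,n\ge3$. Every half-turn net has equimodular elliptic type and is flexible in $\R^3$. A flexion is obtained by substituting a motion of the cone into~\eqref{eq:ht}, with all $\ell_{j,k}$ fixed.

If the cone has modulus $M\ne2$ and $\Pi_1,\dots,\Pi_{n-1}$ are chosen in turn, then avoiding finitely many shapes at each step makes the net exclusive. For $m\ge4$, the flat angles of exclusive half-turn nets contain a family with $n+3$ parameters.
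\end{theorem}

Our main theorem shows that this family is as large as possible, except for the smallest sizes.

\begin{theorem}\label{th:dim}
Let $3\le m\le n$.
\begin{itemize}
\item[(a)] The flat angles of the exclusive flexible $m\times n$ nets of equimodular elliptic type depend on exactly
\[
\begin{cases}
n+4\ \text{parameters},&\text{if } m=3 \text{ or } m=n=4,\\
n+3\ \text{parameters},&\text{if } m\ge4 \text{ and } n\ge5.
\end{cases}
\]
\item[(b)] The flat angles of all flexible $m\times n$ nets of equimodular elliptic type depend on exactly $\max\{7,2n\}$ parameters.
\end{itemize}
Both statements remain true if only nets without self-intersections are counted.
\end{theorem}

The proofs rest on a description of all flexible nets of the type. For pairs $P=(\lambda,\varphi)$ and $Q=(\mu,\psi)$ in $(\CC\setminus\{0\})\times E$, put
\begin{equation}\label{eq:g}
g(P,Q):=-\frac{\lambda^2+\mu^2+(u+\lambda^2\mu^2)\sn^2(\psi-\varphi)}{2\lambda\mu\,\cn(\psi-\varphi)\dn(\psi-\varphi)} .
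\end{equation}

\begin{proposition}\label{prop}
Consider a flexion of an $m\times n$ net with elliptic inner vertices, where $m,n\ge3$.
\begin{itemize}
\item[(a)] The net has equimodular elliptic type if and only if, in all positions, $\cos\theta_e$ has period two along every inner line.
\item[(b)] In this case, all but finitely many positions are given by finitely many formulas
\begin{equation}\label{eq:flex}
z_e=\lambda_e\sn(t+\varphi_e),
\end{equation}
each giving infinitely many positions, where $\lambda_e$ is the amplitude of $e$. In each formula, consecutive edges $e,e'$ of an inner line satisfy
\begin{equation}\label{eq:star}
(1+\lambda_e^2)(1+\lambda_{e'}^2)=M,\qquad \varphi_{e'}=\varphi_e\pm K,
\end{equation}
and the flat angle between edges $e$ and $e''$ has cosine $g\bigl((\lambda_e,\varphi_e),(\lambda_{e''},\varphi_{e''})\bigr)$.
\end{itemize}
\end{proposition}

We fix one such formula, call $\varphi_e$ the \emph{phase} of $e$, and call $(\lambda_e,\varphi_e)$ its \emph{label}. A shift of $t$ makes any one chosen phase zero. By~\eqref{eq:range}, we have $\lambda_e^2\ne0,-1,-u$.

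\section{Proofs}\label{sec:proofs}

We prove Proposition~\ref{prop} first, then Theorem~\ref{th:ht}, and finally the upper and lower bounds in Theorem~\ref{th:dim}.

\subsection{Labels}

\begin{lemma}\label{lem:opp}
In any cone, let $\xi'$ be the dihedral angle opposite to $\xi$. In all positions, the point $(\sin^2\frac\xi2,\sin^2\frac{\xi'}2)$ lies on a fixed straight line of positive slope, which passes through
\[
\Bigl(\frac{\sin\overline\alpha\sin\overline\delta}{\sin\alpha\sin\delta},\,1\Bigr)\qquad\text{and}\qquad
\Bigl(1,\,\frac{\sin\overline\beta\sin\overline\gamma}{\sin\beta\sin\gamma}\Bigr).
\]
For an elliptic cone, these points are $(1/r,1)$ and $(1,r/M)$, and $\cot^2\frac\xi2=(r-1)\sn^2t$ implies $\cot^2\frac{\xi'}2=(M/r-1)\sn^2(t+K)$.
\end{lemma}

\begin{proof}
Compute the angle between the two other edges by the spherical law of cosines in two ways:
\[
\cos(\alpha-\delta)-2\sin\alpha\sin\delta\sin^2\tfrac\xi2=\cos(\beta-\gamma)-2\sin\beta\sin\gamma\sin^2\tfrac{\xi'}2 .
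\]
The first point satisfies this equation because $2\sin\overline\alpha\sin\overline\delta=\cos(\alpha-\delta)-\cos(\beta+\gamma)$, and the second one by symmetry.

The functions $1/(1+(r-1)\sn^2t)$ and $1/(1+(M/r-1)\cd^2t)$ are linear fractional in $\sn^2t$ and have the same pole $\sn^2t=1/(1-r)$. So they satisfy an affine relation. At $t=K$ and $t=0$ they give the two points, which are distinct. Hence this relation is the one above.
\end{proof}

By the addition theorem, for $X=\sn t$ the roots of
\[
\Phi_\tau(X,Y):=X^2+Y^2-(1+uX^2Y^2)\sn^2\tau-2XY\cn\tau\dn\tau
\]
are $Y=\sn(t\pm\tau)$. For $\tau=\psi-\varphi$, direct substitution gives
\begin{equation}\label{eq:Phi}
\Phi_\tau(\ii/\lambda,\pm\ii/\mu)=\frac{2\cn\tau\dn\tau}{\lambda\mu}\,\bigl(g(P,Q)\pm1\bigr).
\end{equation}

\begin{lemma}\label{lem:cos}
For an elliptic cone, $\cos\delta=g\bigl((\sqrt{r-1},0),(\sqrt{s-1},\tau)\bigr)$. The cone can be moved from each of its positions.
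\end{lemma}

\begin{proof}
Put $z=\cot\frac\xi2$, $w=\cot\frac\eta2$, $\lambda=\sqrt{r-1}$, and $\mu=\sqrt{s-1}$. Since $\tau\notin L$, the curve~\eqref{eq:param} has bidegree $(2,2)$ and genus one. Hence it is nonsingular, and its real points are not isolated.

Multiply the right side of~\eqref{eq:bricard} minus the left side by $(1+z^2)(1+w^2)$. The resulting polynomial vanishes on the curve, so it is proportional to $\Phi_\tau(z/\lambda,w/\mu)$. Its values at $(\ii,\pm\ii)$ are $-4\sin\alpha\sin\gamma\,(\cos\delta\pm1)$. Comparison with~\eqref{eq:Phi} gives the formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
By~\eqref{eq:param}, the value of one $z_e$ leaves finitely many possibilities for all the others. The dihedral angles determine a position up to congruence. So each $z_e$ takes infinitely many values.

Let $e$ join two inner vertices. By Lemma~\ref{lem:opp}, the two neighbors of $e$ on its line have the same $\cos\theta$ in all positions if and only if the two ends of $e$ give the same straight line, that is, the same $r$ and $M$. Thus the condition in (a) is equivalent to (E1) and (E2) for all subnets. Assume that it holds.

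Call two edges \emph{adjacent} if they bound a flat angle. For a given position, write $z_e=\lambda_e\sn t$ for one edge. Passing from edges to adjacent ones along a fixed spanning tree, we obtain~\eqref{eq:flex}, where each $\varphi_e$ is a signed sum of phase shifts. There are finitely many such collections $(\varphi_e)$. Discard those that serve only finitely many positions.

For a remaining collection, an algebraic relation among the $z_e$ that holds in all positions holds for infinitely many $t\in E$, hence identically. So the phases of any two adjacent edges differ by $\pm\tau$. Summing around an inner face gives (E3). Lemma~\ref{lem:opp} gives~\eqref{eq:star}, and Lemma~\ref{lem:cos} gives the cosines.
\end{proof}

Since $\dn^2(\tau+K)=M/\dn^2\tau$, the phase shifts of the four faces of a cone agree up to sign modulo $L'$. We call $\pm\tau+L'$ the \emph{phase class} of the cone. By~\eqref{eq:uf}, replacing $\beta,\gamma$ with $\pi-\beta,\pi-\gamma$ preserves $u$ and replaces $f-1=-u\sn^2\tau$ with $u/(f-1)$. So \emph{switching preserves moduli and phase classes}.

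Call a net of equimodular elliptic type \emph{nonresonant} if $M\ne2$, if $2\tau\notin L'$ at each inner vertex, and if any two inner vertices joined by an edge have different phase classes. These are open conditions.

\begin{lemma}\label{lem:excl}
A nonresonant net is exclusive. In an exclusive flexible net, the phases of opposite edges of an inner face are different modulo $L$.
\end{lemma}

\begin{proof}
The conjugate-modular class requires $M=2$. The trivial class is impossible by the first paragraph of the previous proof.

The equality $\cos\alpha\cos\gamma=\cos\beta\cos\delta$ is invariant under switching. It implies
\[
2\sin\overline\alpha\sin\overline\gamma=\sin\alpha\sin\gamma+\sin\beta\sin\delta=2\sin\overline\beta\sin\overline\delta .
\]
Then $f+M/f=2$, that is, $u\sn^4\tau=1$. Hence $\sn^2\tau=\sn^2(\tau+\ii K')$ and $2\tau\in L$. This rules out the orthodiagonal class.

As in the previous proof, each one-dimensional component of the complex solution set for a subnet has the form~\eqref{eq:flex}. Comparing zeros and poles, we see that $z_e/z_{e'}$ or $z_ez_{e'}$ is constant on it if and only if $\varphi_e-\varphi_{e'}\in L$. For opposite edges of the central face, $\varphi_e-\varphi_{e'}$ is a signed sum of the phase shifts at two neighboring vertices. Both claims follow.
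\end{proof}

\subsection{The Equation of a Face}

Let three consecutive edges of a face have labels $Q_1,P,Q_2$, where $P=(\lambda,\varphi)$ and $Q_i=(\mu_i,\psi_i)$. Let $c$ be the cosine of the sum of the two flat angles at the middle edge. With $g_i:=g(P,Q_i)$, we have $(g_1g_2-c)^2=(1-g_1^2)(1-g_2^2)$, that is,
\begin{equation}\label{eq:R}
R(P;Q_1,Q_2;c):=g_1^2+g_2^2-2cg_1g_2+c^2-1=0 .
\end{equation}
We study this as an equation in a complex unknown $P$. Put $\tau_i:=\psi_i-\varphi$. Then $g_i=-(A_i\lambda+B_i/\lambda)$, where
\[
A_i:=\frac{1+\mu_i^2\sn^2\tau_i}{2\mu_i\cn\tau_i\dn\tau_i},\qquad
B_i:=\frac{\mu_i^2+u\sn^2\tau_i}{2\mu_i\cn\tau_i\dn\tau_i}.
\]
These functions are holomorphic for $\tau_i\notin K+L$.

The functions $\sn$ and $\cn\dn$ make $E$ an algebraic curve whose group law is defined over $\mathbb{Q}(u)$. For a list of numbers, points of $E$, and labels, let $\langle\dots\rangle$ be the algebraic closure in $\CC$ of the field generated by $u$ and their coordinates. The points of $E$ defined over such a field form a divisible subgroup that contains all torsion points.

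\begin{lemma}\label{lem:vert}
Fix $\varphi$ with $\tau_1,\tau_2\notin L'$. If~\eqref{eq:R} holds for infinitely many $\lambda$, then $c=\pm1$ and $Q_2$ is defined over $\langle\varphi,Q_1\rangle$.
\end{lemma}

\begin{proof}
Write $2c=\zeta+1/\zeta$. Then $(g_2-\zeta g_1)(g_2-g_1/\zeta)=1-c^2$ identically in $\lambda$. If $c\ne\pm1$, both factors are monomials. After replacing $\zeta$ with $1/\zeta$ if necessary, we get $A_2=\zeta A_1$ and $B_2=B_1/\zeta$. The product then equals $4(1-c^2)A_1B_1$, so $4A_1B_1=1$. This is impossible, because
\[
4A_1B_1-1=\frac{(\mu_1^2+1)(\mu_1^2+u)\sn^2\tau_1}{\mu_1^2\cn^2\tau_1\dn^2\tau_1}\ne0 .
\]
Hence $c=\pm1$ and $(A_2,B_2)=c\,(A_1,B_1)$. The nonzero numbers $\rho:=\mu_2\cd\tau_2$ and $\rho':=\mu_2/\cd\tau_2$ satisfy
\[
1/\rho-\rho=2(A_2-B_2),\qquad \rho'-u/\rho'=2(B_2-uA_2).
\]
So they lie in $\langle\varphi,Q_1\rangle$, and so do $\mu_2$ and $\cd\tau_2=\sn(\tau_2+K)$.
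\end{proof}

\begin{lemma}\label{lem:pole}
Let $\psi_1-\psi_2\notin L$. Then~\eqref{eq:R} does not hold identically in $P$. If $P$ varies in its solution set so that $\varphi\to\psi_i\pm K$, where $i=1$ or $2$, then $(1+\lambda^2)(1+\mu_i^2)\to M$.
\end{lemma}

\begin{proof}
The product $(2\lambda\mu_i\cn\tau_i\dn\tau_i)^2R$ is a polynomial in $\lambda$ of degree at most four. Its coefficients are holomorphic at $\varphi=\psi_i\pm K$, because there $\tau_{3-i}\notin K+L$. At this value of $\varphi$, the polynomial equals $\bigl((1+\lambda^2)(1+\mu_i^2)-M\bigr)^2$, which has degree exactly four. It remains to use the continuity of roots.
\end{proof}

\subsection{Half-Turn Nets}

\begin{proof}[Proof of Theorem~\ref{th:ht}]
Put $G_j:=H_1\circ\dots\circ H_j$ and $k:=i+2j$. Since $H_{j+1}$ exchanges opposite vertices of $\Pi_{j+1}$, we have
\[
V_{ij}=G_j(\ell_{j,k}v_k),\qquad V_{i,j+1}=G_j(\ell_{j+1,k}v_k).
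\]
So the face $V_{ij}V_{i+1,j}V_{i+1,j+1}V_{i,j+1}$ is congruent to the part of the angle $(v_k,v_{k+1})$ between $\Pi_j$ and $\Pi_{j+1}$. It is convex and keeps its shape when the cone moves. Equations~\eqref{eq:iso} do not involve the position of the cone, so the half-turns persist. The cone moves by Lemma~\ref{lem:cos}, and its dihedral angles change. Hence the net is flexible.

\emph{The type.} Up to sign, the dihedral angle at $V_{ij}V_{i,j+1}$ is that of the cone at $v_{i+2j}$. Thus $\cos\theta_e$ has period two along the columns. Moreover, the two column edges at an inner vertex carry the dihedral angles of two opposite edges of the cone. So the vertex and the cone have the same straight line in Lemma~\ref{lem:opp}. Hence the vertex has modulus $M\ne1$ and is elliptic, and the column edges have the amplitudes of the cone.

Up to the isometry $G_{j-1}$, row $j$ runs along $\Pi_j$. Let $O$ be the apex of the cone. At a side of $\Pi_j$, one face of the net lies in the half-plane through $O$. The other lies in the half-plane opposite to the one through $H_j(O)$. The half-turn $H_j$ exchanges $O$ with $H_j(O)$ and each side with the opposite one. So opposite sides have the same $\cos\theta_e$, and Proposition~\ref{prop}(a) applies.

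\emph{Exclusivity.} Fix the angles $\omega_k$. The flat angles along row $j$ depend only on the shape of $\Pi_j$. Conversely, the four flat angles at one vertex of this row give a second angle in each of the four triangles $OX_kX_{k+1}$, so they determine the shape. We claim that a given phase class at a given vertex of the row occurs for finitely many shapes only.

Let $P$ label a row edge from this vertex to another inner vertex. Let $Q_1,Q_2$ label the column edges from its ends to row $j+1$, with $\psi_1=0$. The dihedral angles at the latter edges satisfy Bricard's equation of the cone. So $\psi_2=\pm\tau_0$, where $\tau_0$ is a phase shift of the cone. The phase class leaves finitely many values of $\varphi$. Equation~\eqref{eq:R} holds with $c=-\cos\omega_k\ne\pm1$ for some $k$. By Lemma~\ref{lem:vert}, it leaves finitely many values of $\lambda$. So $M,r,s,f$ at the vertex, and hence its flat angles, take finitely many values. This proves the claim.

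The phase shifts at the two ends of the row edge are $\varphi$ and $\varphi-\psi_2$, and $\psi_2\notin L'$. Thus the conditions of nonresonance within the row fail only if $2\varphi$, $2\varphi-\psi_2$, or $2\varphi-2\psi_2$ lies in $L'$. This forbids finitely many phase classes. The previous row forbids one more class at each vertex. By the claim and Lemma~\ref{lem:excl}, it suffices to avoid finitely many shapes.

\emph{Parameters.} Take the angles
\[
\omega_1=\omega_2=\omega_4=\pi/2,\quad \omega_3=\pi/3,\qquad\text{and}\qquad \ell=(1,1,\sqrt2,\sqrt2).
\]
They give an elliptic cone with $M<1$ and an isogram that is not a parallelogram; see Example~\ref{ex}. The Jacobian of~\eqref{eq:iso} in $\ell_1,\ell_2$ equals $8$. So each nearby cone has a curve of nearby shapes, depending smoothly on the cone. The four angles and the shapes of $\Pi_1,\dots,\Pi_{n-1}$ then form a manifold $U$ of dimension $n+3$. We take $\Pi_0$ and $\Pi_n$ similar to $\Pi_1$ and $\Pi_{n-1}$. The nonresonant nets form an open dense subset of $U$.

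For $m\ge4$, the flat angles at three consecutive inner vertices of a row give both base angles of all four triangles $OX_kX_{k+1}$. So the map from $U$ to the flat angles has a smooth left inverse and is an embedding.
\end{proof}

\subsection{Upper Bounds}

The next lemma says that a line which brings a new parameter leaves almost no freedom to the lines crossing it.

Consider $p\ge3$ consecutive inner vertices on one line of a flexible net of equimodular elliptic type. Let $P_i=(\lambda_i,\varphi_i)$, where $1\le i<p$, label the edges between them. Let $Q_i=(\mu_i,\psi_i)$, where $1\le i\le p$, label the edges leaving them on one side of the line. The faces on that side give the equations
\begin{equation}\label{eq:chain}
R(P_i;Q_i,Q_{i+1};c_i)=0,\qquad 1\le i<p .
\end{equation}

\begin{lemma}\label{lem:key}
Assume that $\psi_i-\psi_{i+1}\notin L$ for all $i$, and that $P_1$ is not defined over $\F:=\langle Q_1,\dots,Q_p,c_1,\dots,c_{p-1}\rangle$. Then
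\begin{itemize}
\item[(a)] $\psi_1-\psi_2\in K+L$ or $c_1\in\{1,-1,-g(Q_1,Q_2)\}$;
\item[(b)] all $Q_i$ are defined over $\F_0:=\langle Q_1,Q_2,c_1\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pole} and the assumption, $P_1$ has transcendence degree one over both $\F_0$ and $\F$. By~\eqref{eq:star}, all $P_i$ are defined over $\langle P_1\rangle$. So the $P_i$ generate the function field of an irreducible smooth projective curve $\Gamma$ over $\F_0$. We regard $\lambda_i$ as functions on $\Gamma$ and $\varphi_i$ as maps $\Gamma\to E$. Their values in the net are taken at a complex point $\gamma_0\in\Gamma$ that is not defined over $\F$. Hence~\eqref{eq:star} and~\eqref{eq:chain} hold identically on $\Gamma$.

Suppose that $\varphi_1$ is constant. Then all $\varphi_i$ are constant and defined over $\F_0$, and all $\lambda_i$ are nonconstant. Lemma~\ref{lem:vert} gives $c_1=\pm1$ and, by induction on $i$, statement~(b). From now on, the maps $\varphi_i$ are nonconstant, hence surjective.

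\emph{Step 1: proof of} (a). Take a point of $\Gamma$ where $\varphi_1=\psi_2$. There $\varphi_2=\psi_2\pm K$. Lemma~\ref{lem:pole}, applied to the second equation in~\eqref{eq:chain}, gives $(1+\lambda_2^2)(1+\mu_2^2)=M$. By~\eqref{eq:star}, we get $\lambda_1=\pm\mu_2$ at this point. If $\psi_1-\psi_2\notin K+L$, then $g(P_1,Q_1)=\pm g(Q_1,Q_2)$ and $g(P_1,Q_2)=\mp1$ there. The first equation in~\eqref{eq:chain} becomes $(g(Q_1,Q_2)+c_1)^2=0$.

\emph{Step 2: the functions $\lambda_i$ are nonconstant.} Otherwise, $\lambda_1^2=\mu_2^2$ by Step~1. Lemma~\ref{lem:pole}, applied to the first equation at a point where $\varphi_1=\psi_2+K$, gives $(1+\lambda_1^2)^2=M$. This contradicts~\eqref{eq:range}, since $\sqrt M$ lies between $1$ and $M$.

\emph{Step 3: proof of} (b). Call a point of a curve \emph{generic} if it is not defined over $\F_0$. Suppose that $Q_i$ is defined over $\F_0$ and $Q_{i+1}=:(\mu,\psi)$ is not. Write $P_i=(\lambda,\varphi)$, $g=g(P_i,Q_{i+1})$, and $\tilde g=g(P_i,Q_i)$.

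Let $x,y\in E$ be the two solutions $t$ of $\lambda\sn(t+\varphi)=\ii$. After passing to a finite cover of $\Gamma$ over $\F_0$, they become maps $\Gamma\to E$, and
\begin{equation}\label{eq:xy}
x+y=2K-2\varphi,\qquad x-y=2(x+\varphi)-2K .
\end{equation}
Both $x+y$ and $x-y$ are nonconstant, because $\varphi$ and $\lambda$ are. Put
\[
F(t):=\frac{\mu\sn(t+\psi)-\ii}{\mu\sn(t+\psi)+\ii}.
\]
This function has two zeros $q,q'$ and two poles $q+2K,q'+2K$. Denote by a bar the projection to $\overline E:=\CC/(2K\Z+2\ii K'\Z)$. The critical values of $\sn^2$ on $\overline E$ are $0,1,1/u,\infty$. Since squared amplitudes differ from $0,-1,-u$, we have $\bar q\ne\bar q'$ and $\bar x(\gamma_0)\ne\bar y(\gamma_0)$. In particular, the zeros and poles of $F$ are simple. Since $q+q'=2K-2\psi$ and $\mu=\ii/\sn(q+\psi)$, one of $q,q'$ is generic. Let it be $q$.

The roots of $\Phi_{\psi-\varphi}(\ii/\lambda,Y)$ are $\sn(x+\psi)$ and $\sn(y+\psi)$. So~\eqref{eq:Phi} gives
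\[
\frac{g+1}{g-1}=F(x)F(y).
\]
At $\gamma_0$, both $g$ and $\tilde g$ are cosines of flat angles. Hence $F(x)$, $F(y)$, and $1-\tilde g^2$ are finite and nonzero there, again by~\eqref{eq:Phi}. Equation~\eqref{eq:chain} now reads
\[
F(x)F(y)\,(1-\tilde g^2)=-\Bigl(\frac{g\tilde g-c_i}{g-1}\Bigr)^2 .
\]
The function $\tilde g$ is defined over $\F_0$. Therefore $F(x)F(y)$ has even order at every generic point of $\Gamma$.

Let $\gamma\in\Gamma$ satisfy $\bar x(\gamma)=\bar q$. Then $\gamma$ is generic. So $x$ is unramified at $\gamma$, and $\bar y(\gamma)\ne\bar x(\gamma)$. The function $F(x)$ has order $\pm1$ at $\gamma$, hence $F(y)$ has odd order. It follows that $y$ is nonconstant and $\bar y(\gamma)=\bar q'$. The same holds with $x$ and $y$ exchanged. At least one of $x,y$ is surjective by~\eqref{eq:xy}, so both are.

Thus the image of $(\bar x,\bar y)$ is a curve in $\overline E\times\overline E$, defined over $\F_0$, with exactly one point above the generic point $\bar q$. It is therefore the graph of a holomorphic map $\iota\colon\overline E\to\overline E$ defined over $\F_0$. It contains both $(\bar q,\bar q')$ and $(\bar q',\bar q)$. So $\iota\circ\iota$ fixes a generic point and is the identity. A holomorphic involution of a torus has the form $t\mapsto\pm t+\mathrm{const}$. Hence $x-y$ or $x+y$ is constant, a contradiction.
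\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:dim}]
For a flexible net $N$ of equimodular elliptic type, let $\td N$ be the transcendence degree over $\mathbb{Q}$ of the cosines of its flat angles. The points with transcendence degree at most $d$ lie on countably many algebraic varieties of dimension at most $d$. These cannot cover a manifold of larger dimension. So it suffices to bound $\td N$.

Make one phase zero. By Proposition~\ref{prop} and the formulas for $u,r,s,f$, the cosines generate the same algebraically closed field as $u$ and the labels. By~\eqref{eq:star}, all labels on a line are algebraic over $u$ and any one of them. We use the following rule.
\begin{itemize}
\item[$(*)$] Let an inner face have opposite edges $Q_1,Q_2$ such that $R(\,\cdot\,;Q_1,Q_2;c)\not\equiv0$ for every $c$. Once $Q_1$, $Q_2$, and a third label of the face are adjoined, the fourth label adds at most one to the transcendence degree.
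\end{itemize}
Indeed, the angles of the face sum to $2\pi$, so the third and fourth edges have the same $c$.

(a) By Lemma~\ref{lem:excl}, the phases of opposite edges of inner faces are different modulo $L$. We use only this property. By Lemma~\ref{lem:pole}, rule $(*)$ applies to all inner faces.

Let $m=3$. The number $u$ and the two inner columns contribute at most $4$. The first inner row adds at most $2$, and each of the other $n-2$ inner rows at most $1$. Hence $\td N\le n+4$.

Let $m\ge4$. We show that $\td N\le\max\{8,n+3\}$. Start from a $3\times4$ subnet, which has $\td\le8$. Enlarge it to a $4\times4$ subnet and then, one line at a time, to $N$. Each new inner line has at least three inner vertices. If $\td$ never grows, we are done. Otherwise, let $N'\subset N''$ be the last step at which it grows, so that $\td N=\td N''$.

Apply Lemma~\ref{lem:key} to the new inner line of $N''$. For $Q_i$, take the edges joining it to the preceding inner line, and put $\psi_1=0$. All $Q_i$ and $c_i$ are defined over the field of $N'$, whereas $P_1$ is not. The field $\F_0$ is the algebraic closure of the field generated by $u,\mu_1,\mu_2,\sn\psi_2,c_1$. By part (a) of the lemma, its transcendence degree is at most $4$. By part (b), it contains the labels of all inner lines of $N''$ that cross the new one. The new line adds at most $1$, because $c_1\in\F_0$. At most $n-2$ other inner lines remain, and each adds at most $1$ by $(*)$. Thus $\td N\le n+3$.

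(b) Call a strip between two inner lines \emph{degenerate} if $R(\,\cdot\,;Q_1,Q_2;c)\equiv0$ for some $c$ and some inner face of the strip, where $Q_1,Q_2$ label its edges on the two lines. In this case, apply Lemma~\ref{lem:vert} with $\varphi-\psi_1$ a suitable torsion point. By the lemma and by symmetry, $\langle Q_1\rangle=\langle Q_2\rangle$.

If all such strips of one direction are degenerate, then $u$ and the lines of that direction contribute at most $2$. Hence $\td N\le2+2(n-1)=2n$.

Otherwise, start from a face where two nondegenerate strips cross. By $(*)$, its $3\times3$ subnet has $\td\le7$, and each of the other $m+n-6$ inner lines adds at most $1$. So $\td N\le m+n+1$. If some strip is degenerate, then one line adds nothing. If no strip is degenerate, but two opposite edges of an inner face have equal phases modulo $L$, we start from that face and replace $7$ with $6$. In both cases, $\td N\le m+n\le2n$. In the remaining case, the proof of (a) gives $\td N\le n+4\le\max\{7,2n\}$.
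\end{proof}

\subsection{Lower Bounds and Self-Intersections}

Call a net a \emph{zigzag net} if the direction of $V_{i+1,j}-V_{ij}$ does not depend on $j$, and the direction of $V_{i,j+1}-V_{ij}$ has period two in $j$.

Every $m\times2$ net generates one. Let $X_0,\dots,X_m$ be its middle row. Choose positive multiples $a_i$ and $b_i$ of $V_{i1}-V_{i0}$ and $V_{i2}-V_{i1}$ such that $a_{i+1}-a_i$ and $b_{i+1}-b_i$ are parallel to $X_{i+1}-X_i$. For small $h>0$, the points
\begin{equation}\label{eq:zig}
X_i+h\bigl(\lceil j/2\rceil a_i+\lfloor j/2\rfloor b_i\bigr)
\end{equation}
form a zigzag net with trapezoidal faces. It flexes together with the given net. Its odd rows repeat the given flat angles, and its even rows have the complementary ones. Along the columns, $\cos\theta_e$ has period two.

\begin{lemma}\label{lem:emb}
Let $N_0$ be a zigzag net with no dihedral angle $0$ or $\pi$ along its inner rows. There is a set of strips with the following property. For every flexible net $N$ of equimodular elliptic type close to $N_0$, switching these strips gives the flat angles of a flexible net $N'$ of the same type without self-intersections. If $N$ is nonresonant, then so is $N'$.
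\end{lemma}

\begin{proof}
Take $a_i,b_i$ as above for $N_0$. The planes $\operatorname{span}(a_i,b_i)$ are transversal to the adjacent row edges. Construct a new polyline $X_0,\dots,X_m$ with edges parallel to those of a row of $N_0$. Choose their directions successively so that $X_{i-1}$ and $X_{i+1}$ lie on opposite sides of the plane $X_i+\operatorname{span}(a_i,b_i)$. Let their lengths decrease so fast that the polyline is simple. Define $N_0'$ by~\eqref{eq:zig} with small $h$.

Each strip between two columns of $N_0'$ lies on a prism over a simple zigzag, so it is embedded. Two consecutive strips are separated by the plane of their common column and meet it only along that column. Nonconsecutive strips lie close to disjoint segments. So $N_0'$ has no self-intersections.

Let $N'$ be the net with edges parallel to those of $N$ and with the signed edge lengths of $N_0'$ along the lines $i=0$ and $j=0$. It is constructed face by face and depends continuously on $N$. So it is close to $N_0'$, has convex faces, and has no self-intersections. Each face of $N'$ is determined up to congruence by the corresponding face of $N$ and two signed side lengths. Hence a flexion of $N$ induces one of $N'$.

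The row edges are reversed in a fixed set of strips, which switches those strips. Along each line, the values $\cos\theta_e$ either all stay the same or all change sign. So $N'$ has equimodular elliptic type by Proposition~\ref{prop}(a). Switching preserves moduli and phase classes.
\end{proof}

Let $N$ be a flexible net of equimodular elliptic type with $M<1$. Suppose that its position is given by~\eqref{eq:flex} at a point $t_0$ where all $z_e$ and $dz_e/dt$ are finite and nonzero. This excludes finitely many positions. Make one phase zero. By~\eqref{eq:range}, the phase shifts lie in $K\Z+\ii\R$. So we can write $\varphi_e=k_eK+\ii\nu_e$, where $k_e\in\Z$ and the real number $\nu_e$ is constant along each line.

Now vary $u$ and, for each inner line, the real numbers $\lambda^2$ and $\nu$. Keep the integers $k_e$, the zero phase, and relations~\eqref{eq:star}. This gives $2(m+n-2)$ real \emph{line parameters}.

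\begin{lemma}\label{lem:def}
Near their initial values, formula~\eqref{eq:g} embeds the line parameters in the space of flat angles. If the resulting angles sum to $2\pi$ in each inner face, then they are the flat angles of a flexible net of equimodular elliptic type close to $N$.
\end{lemma}

\begin{proof}
At each vertex, the new values $M,r,s$, and $f=\dn^2(\psi-\varphi)$ are real and close to the old ones. So they define a nearby elliptic cone. The line parameters are recovered smoothly from these values, since $\dn^2$ has no critical points outside $L'$.

For two adjacent edges of a new cone, the phase shift equals $\pm(\psi-\varphi)$ up to a summand $2K$. This summand would change the sign of the nonzero coefficient of $XY$ in $\Phi_\tau$, so continuity excludes it. Thus the new functions~\eqref{eq:flex} solve the new Bricard equations, and the flat angles are given by~\eqref{eq:g}.

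Let $t$ run along the curve near $t_0$ on which one $z_e$ is real. Since $dz_e/dt\ne0$, the value at an adjacent edge is a simple root of a real quadratic equation, close to a simple real root. So all $z_e(t)$ are real. By continuity, they describe a motion of each new cone.

A quadrilateral is determined by its angles and two adjacent sides. So we can successively choose faces close to the old ones, with the new angles and matching sides. Join them with the dihedral angles $\theta_e(t)$. They close up around each inner vertex, and hence form a net, because the grid is simply connected. This net flexes, and its type follows from~\eqref{eq:star} and Proposition~\ref{prop}(a).
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:dim}]
In each case, we find a family of the required dimension arbitrarily close to a zigzag net. Its position can be chosen with no dihedral angle equal to $0$ or $\pi$. Lemma~\ref{lem:emb} then removes the self-intersections without changing the dimension.

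\emph{Part} (a), $m\ge4$, $n\ge5$. Take the nonresonant half-turn nets from the proof of Theorem~\ref{th:ht} whose isograms have nearly the same shape. If all shapes coincide, then all $H_j$ have the same linear part, which is an involution. In that case~\eqref{eq:ht} is a zigzag net.

\emph{Part} (b). For $n=3$, the bound follows from part (a), completed below. For the other cases, take an elliptic cone with no dihedral angle $0$ or $\pi$. Build an $m\times2$ net in which each inner vertex is the mirror image of the previous one in the plane perpendicular to their common edge at its midpoint. Perturb the cones, keeping a common modulus and equal amplitudes at the two ends of each row edge. The numbers $M,r$ are shared by the whole row, and $s,f$ are free at each of the $m-1$ vertices. This gives $2m$ parameters.

Each cone follows a small change of its dihedral angle at a row edge, so the $m\times 2$ net flexes. By Lemma~\ref{lem:opp} and Proposition~\ref{prop}(a), the zigzag net~\eqref{eq:zig} has equimodular elliptic type. Exchanging rows and columns gives $2n$ parameters.

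\emph{Part} (a), $m=3$ \emph{or} $m=n=4$. Start from a cone with $M<1$ and $2\tau\notin L'$. Repeat the mirror construction, but at each step move the new cone to its other position with the same dihedral angle at the common edge. In an inner face of the resulting zigzag net, the two column edges then carry the two different roots of one Bricard equation. The two row edges have opposite dihedral angles. So the labels of the face have the form
\[
(\lambda,\varphi),\ (\lambda,\varphi+2K)\quad\text{and}\quad(\mu,\varphi+\tau'),\ (\mu,\varphi-\tau'),
\]
where $\tau'$ has the phase class of $\tau$.

Keep $u$ and the columns fixed. Change the amplitudes of all rows in the same way, and add $(-1)^j\varepsilon$ to the phases of row $j$, where $\varepsilon\in\ii\R$ is small. The function~\eqref{eq:g} is even in $\psi-\varphi$ and changes sign under the shift by $2K$. So opposite angles of each inner face are complementary to $\pi$, and Lemma~\ref{lem:def} gives a flexible net. Any two neighboring vertices have the phase classes of $\tau+\varepsilon$ and $\tau-\varepsilon$. So the net is nonresonant for small $\varepsilon\ne0$. In this two-parameter family, the two line parameters of any one row fill an open set.

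It remains to show that the $(m-2)(n-2)$ angle-sum equations have independent differentials at some member of the family with $\varepsilon\neq0$. Then Lemma~\ref{lem:def} gives a manifold of nonresonant nets of dimension
\[
2(m+n-2)-(m-2)(n-2),
\]
which equals $n+4$ in both cases.

Let $m=3$. By Lemma~\ref{lem:pole}, the sum of the two angles of an inner face at a row edge is a nonconstant analytic function of the parameters of that row. So, for almost every member, the equation between rows $j$ and $j+1$ has a nonzero differential in the parameters of row $j+1$, for all $j$. The system is triangular and has full rank.

Let $m=n=4$. It suffices to show that the two equations between rows $1$ and $2$ have a nonzero Jacobian in the parameters of row $1$, and similarly for row $3$. Suppose that this analytic function vanishes identically. In the notation of~\eqref{eq:chain}, the algebraic functions $c_1,c_2$ of $P_1$ are then algebraically dependent over the countable field $\F_1:=\langle Q_1,Q_2,Q_3\rangle$. Choose a member for which $P_1$ has transcendence degree two over $\F_1$. Then $P_1$ is not defined over $\langle Q_1,Q_2,Q_3,c_1,c_2\rangle$. Since $\psi_i-\psi_{i+1}\equiv\pm2\tau\not\equiv0\pmod{L'}$, Lemma~\ref{lem:key}(a) gives $c_1\in\F_1$. By Lemma~\ref{lem:pole}, $P_1$ lies on a curve defined over $\F_1$, a contradiction.
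\end{proof}

\section{Algorithms and Examples}\label{sec:ex}

Half-turn nets can be computed without elliptic functions. The difference of the two equations~\eqref{eq:iso} is
\[
\ell_1^2-\ell_3^2=\ell_2(\ell_1\cos\omega_1-\ell_3\cos\omega_2)+\ell_4(\ell_1\cos\omega_4-\ell_3\cos\omega_3),
\]
which is linear in $\ell_2$ and $\ell_4$. For each row, choose $\ell_1:\ell_3$, solve this equation together with one of the equations~\eqref{eq:iso}, and keep a positive solution if there is one. In general, this takes one square root. Then scale the isograms so that they are nested, and apply~\eqref{eq:ht}. The positions of the cone are found from~\eqref{eq:bricard} with one more square root.

\begin{example}\label{ex}
For $a,b\in(\pi/6,\pi/2)$ with $\sin a\sin b=1/2$, put
\begin{align*}
v_1&=(1,0,0), & v_2&=(0,1,0),\\
v_3&=(\cos a,0,\sin a), & v_4&=(0,\cos b,\sin b).
\end{align*}
This is a motion of the cone with $\omega_1=\omega_2=\omega_4=\pi/2$ and $\omega_3=\pi/3$. The cone is elliptic, with
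\[
M=\frac{\sin(\pi/3)}{\cos^4(\pi/12)}=56\sqrt3-96\approx0.9948 .
\]
Equations~\eqref{eq:iso} become $\ell_1^2=\ell_3^2-\ell_3\ell_4/2$ and $\ell_2^2=\ell_4^2-\ell_3\ell_4/2$. So, for any $x_0,\dots,x_n\in[1,3/2]$, the lengths
\[
(\ell_{j,1},\ell_{j,2},\ell_{j,3},\ell_{j,4})=2^j\Bigl(\sqrt{2x_j-1},\ \sqrt{2/x_j-1},\ \sqrt{2x_j},\ \sqrt{2/x_j}\Bigr)
\]
define nested isograms. None is a parallelogram, because $X_1+X_3-X_2-X_4$ has a positive first coordinate. Formula~\eqref{eq:ht} gives a flexible $m\times n$ net for any $m$ and $n$, with $a$ as the parameter of the flexion. It is exclusive for almost all choices of the $x_j$.

As a check, a row with $x_j=1$ has a vertex with flat angles $45^\circ$, $\arctan\sqrt2$, $90^\circ+\arctan\sqrt2$, and $120^\circ$. The numerator of its modulus is $1/(2\sqrt3)$ and the denominator is $(7+4\sqrt3)/48$. Their ratio is again $56\sqrt3-96$.
\end{example}

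\section{Discussion}\label{sec:disc}

For a single Kokotsakis polyhedron of equimodular elliptic type, Theorem~\ref{th:dim} gives seven parameters, of which the quasi-symmetric nets use three. For larger nets, subtracting equations from unknowns gives $8-(m-4)(n-4)$, which is negative already for $7\times7$ nets. Half-turn nets exceed this count because a single condition on a row makes all its faces close. Lemma~\ref{lem:key} explains why this cannot happen in both directions at once. For instance, an exclusive $n\times n$ net with $n\ge5$ has at most $n+3$ parameters, although it has $2n-2$ inner lines.

The rows of a half-turn net close up after four steps, so the net~\eqref{eq:ht} itself overlaps for large $m$. Lemma~\ref{lem:emb} removes all self-intersections by switching strips and changing edge lengths. It does so with thin strips and only for a short interval of the flexion. Finding well-proportioned embedded realizations is a separate problem.

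We have computed the dimension of the set of flat angles, but we have not listed its components. In particular, we do not prove that half-turn nets give the only component of dimension $n+3$ up to switching. The identity $c_1=-g(Q_1,Q_2)$ in Lemma~\ref{lem:key} is the one satisfied by a face of a Bricard octahedron, so it is a natural starting point for this question.

\section{Conclusion}\label{sec:concl}

The equimodular elliptic type contains flexible nets of every size in which each row brings a new free angle and no subnet belongs to another class. Half-turn nets realize this with elementary formulas. Theorem~\ref{th:dim} gives the exact number of parameters for all sizes, with and without exclusivity, and shows that forbidding self-intersections costs none of them.

\end{document}
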